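\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide}
\renewcommand{\thesubsection}{\thesection(\roman{subsection})}
\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Example}[equation]{Example}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\bN}{\mathbf N}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\sou}{\mathsf s}
\newcommand{\tar}{\mathsf t}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\pt}{\mathrm{pt}}
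\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Coulomb branches of gauged $\sigma$-models]{Coulomb branches of $3$-dimensional $\mathcal N=4$ gauged $\sigma$-models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braverman, Finkelberg and Nakajima attach a normal affine variety, the Coulomb branch, to a representation of a reductive group $G$. We replace the representation by an arbitrary smooth $G$-variety $X$. The convolution diagram is ind-proper exactly when $X$ has a good quotient. In that case we prove that the Coulomb branch is of finite type and we determine its irreducible components. Their normalizations are finite quotients of Coulomb branches of representations, and so have symplectic singularities. The Coulomb branch algebra is reduced, integral or normal if and only if $H^*_G(X)$ is.
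\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $G$ be a connected complex reductive group and $\bN$ a representation. In \cite{BFN}, Braverman, Finkelberg and Nakajima define the Coulomb branch $\cM_C(G,\bN)$ of the gauge theory with matter $T^*\bN$ as the spectrum of a convolution algebra. They prove that this algebra is commutative, finitely generated, integral and normal, and that its Poisson bracket is symplectic on the smooth locus. Bellamy \cite{Bel} showed that $\cM_C(G,\bN)$ has symplectic singularities, after work of Weekes \cite{Wee} on quivers. The theory has been extended to symplectic representations not of cotangent type \cite{BDFRT,Tel} and to other cohomology theories (see \cite{Web1}). In these results the matter is linear.

The convolution product also makes sense for a smooth affine $G$-variety $X$ in place of $\bN$. This is pointed out in \cite[\S1.7]{BDFRT} and \cite[\S3.1]{Nak}, where commutativity is stated as well. The resulting algebra describes the gauged $\sigma$-model with target $T^*X$, and it is a basic object in relative Langlands duality \cite{BZSV}. However, the structure theory of \cite{BFN} rests on the vanishing of odd homology and on freeness over $H^*_G(\pt)$, and both fail for general $X$. The closest result known to us is Ginzburg's finite generation criterion for $!$-pure ring objects \cite[\S1.3]{Gin}, which he applies to $X=G/H$ among other cases. Purity is a real restriction: it fails already for $X=\CC^\times$ with trivial action.

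The purpose of this paper is to develop the structure theory for all smooth $X$ for which the convolution diagram is ind-proper.

\subsection{Main results}

Let $X$ be a connected smooth $G$-variety. A \emph{good quotient} is an invariant affine morphism $\pi\colon X\to Q$ to a separated algebraic space with $\cO_Q=(\pi_*\cO_X)^G$. Affine varieties have one, and so do semistable loci in geometric invariant theory. Except in Theorem~\ref{thm:sharp} and Appendix~\ref{sec:sharp}, we assume that $X$ has a good quotient.

We define a graded algebra $\cA=\cA(X/G)$ and its loop rotation equivariant version $\cA_\hbar$. For $X=\bN$ we have $\cA=\CC[\cM_C(G,\bN)]$. For a coweight $\la$, let $L_\la\subset G$ be its centralizer and $X^\la$ its fixed locus. For $x\in X^\la$ let $d_\la(x)$ be the sum of the positive weights of $\la$ on $T_xX$. It is constant on each component of $X^\la$.

\begin{Theorem}\label{thm:fg}
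\textup{(1)} The algebra $\cA$ is graded commutative and finitely generated. The algebra $\cA_\hbar$ is finitely generated and free over $\CC[\hbar]$, and $\cA_\hbar/\hbar=\cA$. In particular $\cA$ is a Poisson algebra.

\textup{(2)} \textup{(Monopole formula.)} $\cA$ is filtered by dominant coweights, and
\[
\gr\cA=\bigoplus_{\la\ \mathrm{dominant}}\ \bigoplus_{c\in\pi_0(X^\la)}H^{*-2d_\la(c)+4\langle\rho,\la\rangle}_{L_\la}(c).
\]
\end{Theorem}

We call $\cM_C(X/G)=\Spec\cA^{\mathrm{even}}$ the \emph{Coulomb branch}. It may be reducible and nonreduced. To describe it, consider pairs $(S,c)$, where $S\subset G$ is a torus and $c$ is a connected component of $X^S$. Call $(S,c)$ \emph{special} if $S$ is a maximal torus of the stabilizer $G_x$ of some $x\in c$ whose orbit is closed in $X$. Write $(S,c)\le(S',c')$ if $S\subset S'$ and $c\supset c'$. Let $W_c$ be the finite group of automorphisms of $S$ induced by the elements of $N_G(S)$ that preserve $c$. For a closed orbit $Gx$ put $\bN_x=T_xX/T_x(Gx)$.

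\begin{Theorem}\label{thm:comp}
Each special pair $(S,c)$ determines an irreducible closed Poisson subvariety $\cM_c\subset\cM_C(X/G)$ of dimension $2\dim S$, with the following properties.

\textup{(1)} $\cM_c\subset\cM_{c'}$ if and only if a conjugate of $(S,c)$ is $\le(S',c')$. The irreducible components of $\cM_C(X/G)$ are the $\cM_c$ for maximal special pairs.

\textup{(2)} For general $x\in c$, the Weyl group $W(G_x^0)$ is normal in $W_c$. The quotient group $\Gamma$ acts on $\cM_C(G_x^0,\bN_x)$ by Poisson automorphisms, and the normalization of $\cM_c$ is $\cM_C(G_x^0,\bN_x)/\Gamma$. It has symplectic singularities.
\end{Theorem}

The next theorem says exactly when the remaining conclusions of \cite{BFN} hold. For a representation, $H^*_G(\bN)$ is a polynomial ring.

\begin{Theorem}\label{thm:normal}
The algebra $\cA$ is reduced, a domain, or normal if and only if $H^*_G(X)$ has the same property. Hence if $H^*_G(X)$ is normal, then $\cM_C(X/G)$ is a variety with symplectic singularities.
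\end{Theorem}

Neither hypothesis on $X$ can be dropped.

\begin{Theorem}\label{thm:sharp}
\textup{(1)} For a separated $G$-variety $X$, the source map $\sou$ of the convolution groupoid \textup(\S\ref{sub:groupoid}\textup) is ind-proper if and only if $X$ has a good quotient.

\textup{(2)} Our definition of the associative algebra $\cA$ applies to singular affine $X$, but then $\cA$ need not be finitely generated.
\end{Theorem}

We do not treat stacks that are not global quotients, or symplectic targets that are not cotangent bundles. We also do not describe the nilradical of $\cA$ when it is nonzero.

\subsection{Methods and the organization of the paper}

In \S\ref{sec:homology} we prove the monopole formula. Parity is replaced by the Euler class argument of Atiyah and Bott \cite{AB}, applied to loop rotation. In \S\ref{sec:def} we define the product. Commutativity is proved with the Beilinson--Drinfeld Grassmannian, as it is for representations in \cite{BFN2}. In \S\ref{sec:deg} we adapt the chamber argument of \cite[Prop.~6.8]{BFN} to prove finite generation.

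In \S\ref{sec:linear} we localize $\cA$ over $Q$ and show that its germs are Coulomb branch algebras of Luna slices. Theorem~\ref{thm:comp} and its proof are modelled on Quillen's description of the spectrum of equivariant cohomology \cite{Qui}. They use the theorems of \cite{BFN} and \cite{Bel} for the slices. Related maps between linear Coulomb branches are studied in \cite{GW}. For $X=\bN$ the $\cM_c$ are closures of symplectic leaves; the leaves in that case are analyzed by other methods in \cite{Web2}. Theorem~\ref{thm:normal} is proved in \S\ref{sec:normal}. Theorem~\ref{thm:sharp} is proved in Appendix~\ref{sec:sharp}, using the criterion of \cite{AHH}.

\subsection*{Notation}

Put $\cO=\CC[[z]]$, $\cK=\CC((z))$ and $\Gr=\Gr_G=G_\cK/G_\cO$. Let $T$ be a maximal torus, $\ft$ its Lie algebra, $W$ the Weyl group, $Y\supset Y^+$ the coweights and the dominant coweights, and $\rho$ the half sum of positive roots. For a torus $S$ we write $\fs$ and $Y(S)$. The letter $\La$ denotes a finite subset of $Y^+$ that is closed downwards in the dominance order. Then $\Gr^\La=\bigsqcup_{\la\in\La}\Gr^\la$ is projective.

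Cohomology has complex coefficients. We put
\[
\cB=H^*_G(X),\qquad\cB_\la=H^*_{L_\la}(X^\la).
\]
These are finite modules over $H^*_G(\pt)$. A graded commutative ring is \emph{reduced} if it has no nonzero nilpotents; its odd part then vanishes. It is \emph{normal} if it is a finite product of normal domains.

\section{The convolution groupoid and its homology}\label{sec:homology}

\subsection{Bivariant groups}

For a representable separated morphism $f\colon Z\to B$ of algebraic stacks of finite type, put $H^i(Z\to B)=H^i(Z,f^!\CC_B)$. These groups form a bivariant theory in the sense of \cite{FM}. There are pull-backs along any $B'\to B$, push-forwards along proper morphisms over $B$, and products
\[
H^*(Z'\to Z)\otimes H^*(Z\to B)\to H^*(Z'\to B).
\]
The product is associative, the three operations commute with each other, the projection formula holds, and exterior products are graded commutative.

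If $B$ is smooth, $H^i(Z\to B)$ is Borel--Moore homology in degree $2\dim B-i$, and pull-back to a smooth $B'$ is the refined Gysin map. If $Z$ is smooth too, $H^*(Z\to B)$ is freely generated over $H^*(Z)$ by the fundamental class.

Let $X_n=X(\cO/z^n)$ and $G_n=G(\cO/z^n)$ be the jet spaces. Our bases will be towers of stacks of finite type, the main one being
\[
\cX=[X_\cO/G_\cO]=\varprojlim\,[X_n/G_n].
\]
A finitely presented morphism to a tower is the base change of a morphism at some finite level. We define its bivariant group as the direct limit over the levels. The operations and their identities pass to the limit.

The transition maps of $\cX$ are smooth with acyclic fibers, so over $\cX$ the limit is attained at any level where the morphism is defined. This is the convention of \cite[\S2(ii)]{BFN}. We use it to apply words such as ``smooth'' and ``codimension'' to subschemes of $X_\cO$.

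\subsection{The groupoid}\label{sub:groupoid}

Put
\[
\cR=\{(gG_\cO,x)\in\Gr\times X_\cO\mid g^{-1}x\in X_\cO\},\qquad\cH=[\cR/G_\cO].
\]
A point of $\cH$ consists of two maps from the formal disk to $[X/G]$ and an identification of them over the punctured disk. So $\cH$ is a groupoid over $\cX$, with source $\sou(g,x)=x$, target $\tar(g,x)=g^{-1}x$, and a composition $m$. Let $\cR_\La,\cH_\La$ and $\cR_\la,\cH_\la$ be the parts lying over $\Gr^\La$ and $\Gr^\la$. Evaluation at $z=0$ maps $\cX$ to $Q$.

\begin{Lemma}\label{lem:closed}
The subfunctor $\cR_\La\subset\Gr^\La\times X_\cO$ is closed and finitely presented. Hence $\sou\colon\cH_\La\to\cX$ is proper and finitely presented. Both $\sou$ and $\tar$ are morphisms of towers over $Q$, and the groupoid commutes with \'etale base change on $Q$.
\end{Lemma}

\begin{proof}
Let $k$ be a test ring and $x\in X(k[[z]])$. Then $X\times_Q\Spec k[[z]]$ is affine, and $g^{-1}x$ is a section of it over $k((z))$. Since $Q$ is separated, $g^{-1}x$ extends as a map to $X$ if and only if it extends as a section. This proves compatibility with \'etale base change.

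We may therefore assume that $X$ is affine, and closed in a representation $\bN$. The condition is then that the polar part of $g^{-1}x\in\bN_\cK$ vanishes. For bounded $g$, this polar part depends on a finite jet of $x$, and so does any given jet of $g^{-1}x$.
\end{proof}

Fix an \'etale surjection $Q'\to Q$ with $Q'$ affine, and a closed equivariant embedding of $X'=X\times_QQ'$ in a representation $\bN$. Define
\[
\cA_\La=H^*(\cH_\La\xrightarrow{\sou}\cX),\qquad\cA=\varinjlim_\La\cA_\La.
\]
Define $\cA_{\hbar,\La}$ and $\cA_\hbar$ in the same way, with $G_\cO\rtimes\CC^\times$ in place of $G_\cO$, where $\CC^\times$ rotates $z$.

\subsection{Strata}

For $\la\in Y$ let $Z_\la=\{x\in X_\cO\mid z^{-\la}x\in X_\cO\}$, the fiber of $\cR$ over $z^\la$. We regard $X$ as the set of constant arcs.

\begin{Lemma}\label{lem:strata}
\textup{(1)} $Z_\la$ is smooth. The maps $Z_\la\to Z_\la\cap X\to X^\la$, given by evaluation at $z=0$ and by the limit under $-\la$, are affine bundles. The codimension of $Z_\la$ in $X_\cO$ is $d_\la$.

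\textup{(2)} For $\la\in Y^+$ the stratum $\cR_\la$ is smooth. Loop rotation contracts it to its fixed locus $F_\la$, which is closed in $\cR$. We have $H^*_G(F_\la)=\cB_\la$.
\end{Lemma}

\begin{proof}
(1) Let $a\in\CC^\times$ act on $X_n$ by $x(z)\mapsto a^{-\la}x(az)$. On $\bN_n$, the coefficient of $z^j$ in the $\la$-weight space of weight $k$ has weight $j-k$. So for large $n$ the attracting locus in $\bN_n$ and the subspace $Z_\la\subset\bN_\cO$ have the same linear equations. Attracting loci commute with closed embeddings and with base change on $Q$. Hence $Z_\la$ is the preimage of the attracting locus in the smooth variety $X_n$.

This locus is smooth by the Bia\l ynicki-Birula theorem. At $x\in X^\la$ its normal space is the sum of the negative weight spaces of $T_xX\otimes\cO/z^n$, which has dimension $d_\la(x)$. The same theorem, applied to loop rotation on $Z_\la$ and to $-\la$ on $X$, gives the two affine bundles.

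(2) $\cR_\la$ is a homogeneous bundle over $\Gr^\la$ with fiber $Z_\la$. Loop rotation contracts $\Gr^\la$ to $Gz^\la=G/P_\la$, where $P_\la$ is parabolic with Levi subgroup $L_\la$. Thus $F_\la=G\times^{P_\la}(Z_\la\cap X)$. It is closed because $G/P_\la$ is projective, and (1) gives its cohomology.
\end{proof}

So $H^*(\cH_\la\to\cX)=\cB_\la[\cR_\la]$, where the fundamental class $[\cR_\la]$ has degree $2d_\la-4\langle\rho,\la\rangle$ on each component. With loop rotation we get $\cB_\la[\hbar][\cR_\la]$.

\subsection{Monopole formula}

\begin{Proposition}\label{prop:perfect}
Let $\la$ be maximal in $\La$. Then the sequence
\[
0\to\cA_{\hbar,\La\setminus\la}\to\cA_{\hbar,\La}\to\cB_\la[\hbar][\cR_\la]\to0
\]
is exact, and so is its analogue without loop rotation. Moreover $\cA_\hbar$ is free over $\CC[\hbar]$ and $\cA_\hbar/\hbar=\cA$.
\end{Proposition}

\begin{proof}
We use induction on $|\La|$, and work at a fixed large level. We must show that the connecting map $\partial\colon\cB_\la[\hbar][\cR_\la]\to\cA_{\hbar,\La\setminus\la}$ is zero. It is linear over $H^*_G(\pt)[\hbar]$.

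Since $F_\la$ is closed in $\cR_\La$, the map $\partial$ kills all classes pushed forward from $F_\la$. These form the submodule $e\,\cB_\la[\hbar][\cR_\la]$, where $e$ is the Euler class of the normal bundle of $F_\la$ in $\cR_\la$. The loop rotation weights of this bundle are nonzero. So on each component, $e$ is a polynomial in $\hbar$ whose leading coefficient is a nonzero constant.

It follows that $\cB_\la[\hbar]/e$ is finite over $H^*_G(\pt)$. By the Cayley--Hamilton theorem it is killed by a monic polynomial $p\in H^*_G(\pt)[\hbar]$. Hence $p\,\partial=0$. By induction, $\cA_{\hbar,\La\setminus\la}$ is an iterated extension of modules $\cB_\mu[\hbar]$, and a monic polynomial acts injectively on each of these. Therefore $\partial=0$.

All terms are thus free over $\CC[\hbar]$. By the Gysin sequence, the groups without loop rotation are their quotients by $\hbar$. This gives the remaining assertions.
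\end{proof}

This proves Theorem~\ref{thm:fg}(2).

\section{Definition of the Coulomb branch}\label{sec:def}

\subsection{Convolution product}

The stack of composable pairs $\cH_{\La'}\times_{\tar,\cX,\sou}\cH_\La$ is proper over $\cX$ by Lemma~\ref{lem:closed}. So $m$ is proper on it. For $a\in\cA_\La$ and $b\in\cA_{\La'}$ put
\[
a\ast b=m_*(\tar^*a\cdot b).
\]
By the bivariant identities, both $(a\ast b)\ast c$ and $a\ast(b\ast c)$ equal the push-forward of $\tar^*\tar^*a\cdot\tar^*b\cdot c$ from the stack of composable triples. Hence $\cA$ is an associative graded algebra. It contains $\cA_{\{0\}}=\cB$ as a unital subalgebra. The same construction applies to $\cA_\hbar$. Smoothness of $X$ has not been used here or in Lemma~\ref{lem:closed}.

\begin{Lemma}\label{lem:pull}
Let $(\cH'\rightrightarrows\cX')\to(\cH\rightrightarrows\cX)$ be a morphism of groupoids with $\cH'=\cH\times_{\sou,\cX}\cX'$ up to nilpotents. Then pull-back along $\cX'\to\cX$ is an algebra homomorphism.
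\end{Lemma}

\begin{proof}
The composition of $\cH'$ is the base change of $m$, and pull-back commutes with products and push-forwards.
\end{proof}

The lemma applies to forgetting loop rotation and to \'etale base change on $Q$. It also applies to an equivariant finite \'etale cover of $X$, since a loop in the cover that lies over an arc is an arc.

\begin{Remark}
Let $X=\bN$. Then $(g,x)\mapsto[g^{-1},x]$ identifies $\cH$ with the quotient by $G_\cO$ of the variety of triples of \cite{BFN}. Their pull-back with support becomes $\tar^*a\cdot b$, so $\cA=\CC[\cM_C(G,\bN)]$. Their homomorphism $\mathbf z^*$ becomes pull-back to the zero arc. In \cite{BFN} loop rotation also scales $\bN$. This does not change the Poisson bracket, because $\mathbf z^*$ is an injective Poisson map to $\CC[\cM_C(G,0)]$ in both conventions.
\end{Remark}

\subsection{Commutativity}

\begin{Proposition}\label{prop:comm}
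$\cA$ is graded commutative.
\end{Proposition}

\begin{proof}
Let $\tau$ be a coordinate on $\mathbb A^1$. Replace the formal disk by the completion of the $z$-line along $z(z-\tau)=0$, and $\Gr$ by the Beilinson--Drinfeld Grassmannian. We obtain a groupoid $\underline\cH\rightrightarrows\underline\cX$ over $\mathbb A^1$. The stacks of the tower $\underline\cX$ are smooth over $\mathbb A^1$.

The source map is again ind-proper and ind-finitely presented. Indeed, Weil restriction preserves \'etale surjections, so the proof of Lemma~\ref{lem:closed} reduces this to $X'\subset\bN$. Thus $H^*(\underline\cH\to\underline\cX)$ is an algebra. At $\tau=0$ the groupoid is $\cH\rightrightarrows\cX$. Over $\tau\ne0$ it is the constant family whose fiber is the product of two copies of $\cH\rightrightarrows\cX$.

Restriction to the formal neighborhoods of $z=0$ and $z=\tau$ gives two maps $p_1,p_2\colon\underline\cX\to\cX$. The base change of $\sou$ along $p_i$ is the closed substack of $\underline\cH$ of modifications at the $i$th point only. So homogeneous $a,b\in\cA$ give classes $a_1=p_1^*a$ and $b_2=p_2^*b$ in $H^*(\underline\cH\to\underline\cX)$. Put
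\[
\kappa=a_1\ast b_2-(-1)^{|a||b|}\,b_2\ast a_1 .
\]
By Lemma~\ref{lem:pull}, its restriction to $\tau=0$ is the graded commutator of $a$ and $b$.

Over $\tau\neq0$ the two convolutions are the exterior products of $a$ and $b$ in the two orders, so $\kappa$ vanishes there. Represent $\kappa$ by a Borel--Moore class on a bounded part of $\underline\cH$ at a finite level. It is then the push-forward of a class $\kappa'$ from the fiber $\tau=0$. Its Gysin restriction to that fiber is $\kappa'$ times the first Chern class of the normal bundle of $0\in\mathbb A^1$, which is zero.
\end{proof}

Together with Proposition~\ref{prop:perfect}, this gives the Poisson bracket on $\cA$: it is the graded commutator in $\cA_\hbar$ divided by $\hbar$.

\section{Degeneration and finite generation}\label{sec:deg}

Convolution of Schubert varieties adds coweights. So $\cA$ is a filtered algebra, with $\gr_\la\cA=\cB_\la[\cR_\la]$. The roots of $G$ and the nonzero weights of $\bN$ cut the dominant cone into finitely many relatively open rational cones, which we call \emph{faces}. Both $L_\la$ and $X^\la$ are constant on each face.

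\begin{Lemma}\label{lem:product}
Let $\sigma$ be a face, and let $\mu\in\sigma$ and $\la\in\bar\sigma$ be coweights. For $b\in\cB_\mu=\cB_{\la+\mu}$ we have
\[
[\cR_\la]\ast(b[\cR_\mu])=b[\cR_{\la+\mu}]
\]
in $\gr\cA$. The same holds in $\gr\cA_\hbar$ for $b\in\cB_\mu[\hbar]$.
\end{Lemma}

\begin{proof}
The convolution morphism $\overline{\Gr}{}^\mu\,\tilde\times\,\overline{\Gr}{}^\la\to\overline{\Gr}{}^{\la+\mu}$ is an isomorphism over $\Gr^{\la+\mu}$, and the point over $z^{\la+\mu}$ is $(z^\mu,z^\la)$. So the fiber over $z^{\la+\mu}$ of the space of composable pairs is $Z_\mu\cap Z_{\la+\mu}$.

No weight of $\bN$ takes opposite signs on $\la$ and $\mu$. The linear equations of these subschemes in $\bN_\cO$ therefore show that $Z_{\la+\mu}\subset Z_\mu$. Thus $m$ is an isomorphism over $\cH_{\la+\mu}$.

For the same reason $d_{\la+\mu}=d_\la+d_\mu$ on $X^{\la+\mu}=X^\la\cap X^\mu$, since the tangent spaces there embed in $\bN$. Hence this part of the fiber product of the smooth stacks $\cH_\mu$ and $\cH_\la$ is smooth of the expected dimension. So $\tar^*[\cR_\la]\cdot[\cR_\mu]$ restricts to its fundamental class. Finally, the first projection $\cH_{\la+\mu}\to\cH_\mu$ induces the identity $F_{\la+\mu}=F_\mu$ on loop rotation fixed loci, so it pulls $b$ back to $b$.
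\end{proof}

\begin{Proposition}\label{prop:fg}
There is a finite set $\Sigma\subset Y^+$ such that $\gr\cA$ is a finite module over the subalgebra generated by $H^*_G(\pt)$ and the $[\cR_\la]$, $\la\in\Sigma$. The algebras $\cA$ and $\cA_\hbar$ are finitely generated.
\end{Proposition}

\begin{proof}
For each face $\sigma$, the monoid $\bar\sigma\cap Y$ is finitely generated. Let $\Sigma$ contain generators of all these monoids. The set $\sigma\cap Y$ is an ideal of $\bar\sigma\cap Y$, so it is generated as an ideal by finitely many $\mu$. For each of these choose finitely many generators $b$ of $\cB_\mu$ over $H^*_G(\pt)$. By Lemma~\ref{lem:product}, $\gr\cA$ is spanned by the elements
\[
[\cR_{\la_1}]\ast\dots\ast[\cR_{\la_k}]\ast(b[\cR_\mu])\ast f,\qquad\la_i\in\Sigma,\quad f\in H^*_G(\pt).
\]
The same is true of $\gr\cA_\hbar$, with $f\in H^*_G(\pt)[\hbar]$. Each dominant coweight has only finitely many below it, so by induction lifts of these generators generate $\cA$ and $\cA_\hbar$.
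\end{proof}

This completes the proof of Theorem~\ref{thm:fg}.

\section{Reduction to linear theories}\label{sec:linear}

\subsection{Germs on the quotient}

Give $Q(\CC)$ its classical topology. Since $\sou$ and $\tar$ are morphisms over $Q$, we can restrict the groupoid to an open set $\Omega\subset Q(\CC)$. We obtain groups $\cA_\La(\Omega)$ and an algebra $\cA(\Omega)$, and the restriction maps are algebra homomorphisms.

Let $Gx$ be the closed orbit over $y\in Q(\CC)$. Put $X_x=G\times^{G_x^0}\bN_x$, a smooth affine $G$-variety. The groupoid depends only on the quotient stack, so
\[
\cA(X_x/G)=\CC[\cM_C(G_x^0,\bN_x)].
\]
We always filter this algebra by the dominant coweights of $G$. Let $S$ be a maximal torus of $G_x$. The ring $\cB_\la(X_x)=H^*_{L_\la}((G/G_x^0)^\la)$ is a product of subrings of $\CC[\fs]$. There is one factor for each $G_x^0$-conjugacy class of cocharacters of $G_x^0$ that are conjugate to $\la$ in $G$.

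\begin{Proposition}\label{prop:germ}
There is a filtered Poisson homomorphism $\res_x\colon\cA\to\cA(X_x/G)$ with the following properties.

\textup{(1)} For $a\in\cA_\La$, we have $\res_xa=0$ if and only if $a$ vanishes in $\cA_\La(\Omega)$ for some $\Omega\ni y$.

\textup{(2)} $\gr\res_x$ sends $[\cR_\la]$ to $[\cR_\la]$. On $\cB_\la$ it is the pull-back along $G/G_x^0\to X$.

\textup{(3)} The $G_x^0$-equivariant pull-back of $a$ to the constant arc $x$ equals the pull-back of $\res_xa$ to the zero arc.

\textup{(4)} $\cA(X_x/G)$ is a finite $\cA$-module.
\end{Proposition}

\begin{proof}
Write $H=G_x$. Apply Luna's slice theorem \cite{Lu1} in $X'$. It gives a pointed affine $H$-variety $U$ and pointed maps
\[
X\leftarrow G\times^HU\to G\times^H\bN_x,
\]
both of which are base changes of \'etale maps of good quotients. By Lemma~\ref{lem:closed}, they identify the germ $\varinjlim_{\Omega\ni y}\cA_\La(\Omega)$ with the corresponding germ for $G\times^H\bN_x$ at $0\in\bN_x/\!\!/H$.

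Dilation of $\bN_x$ acts on the latter groupoid and contracts $\bN_x/\!\!/H$ to $0$. The cohomology of a bounded below complex that is equivariant for such a contraction equals that of its stalk at the vertex (cf.\ \cite[\S3.7]{KS}). So the germ is the global group $\cA_\La$ for $G\times^H\bN_x$. Now pull back along the finite \'etale cover $X_x\to G\times^H\bN_x$. This is injective, by the transfer. Let $\res_x$ be the composite.

By Lemma~\ref{lem:pull}, $\res_x$ is an algebra homomorphism. It is Poisson because the construction works equally with loop rotation. Assertion (1) follows from the construction and Proposition~\ref{prop:perfect} for $X_x$. Assertions (2) and (3) hold because all maps used are pointed and \'etale. By (2) and Proposition~\ref{prop:fg} for $X_x$, the algebra $\gr\cA(X_x/G)$ is finite over $\gr\cA$. This gives (4).
\end{proof}

Let $\fp_y=\ker\res_x$. Since $\cM_C(G_x^0,\bN_x)$ is a variety of dimension $2\dim S$, the ideal $\fp_y$ is a Poisson prime and $\dim\cA/\fp_y=2\dim S$.

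\begin{Proposition}\label{prop:nil}
\textup{(1)} We have $\fp_y\subset\fp_{y'}$ for all $y'$ near $y$.

\textup{(2)} The ideal $\bigcap_y\fp_y$ is nilpotent.
\end{Proposition}

\begin{proof}
(1) Apply Proposition~\ref{prop:germ}(1) to finitely many generators of $\fp_y$.

(2) Let $d=2\dim Q$, and let $a_0,\dots,a_d\in\cA_\La$ lie in every $\fp_y$. There is an open cover of $Q(\CC)$ on whose members all the $a_i$ vanish. The space $Q(\CC)$ is metrizable of covering dimension $d$. So the cover has a refinement consisting of $d+1$ families, each made of pairwise disjoint open sets. Let $\Omega_i$ be the union of the $i$th family.

Then $a_i$ vanishes over $\Omega_i$. By the long exact sequence, it comes from the part of $\cH_\La$ over the closed set $Q(\CC)\setminus\Omega_i$. As the groupoid lies over $Q$, a convolution of classes supported over closed sets is supported over their intersection. Here the intersection is empty, so $a_0\ast\dots\ast a_d=0$.
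\end{proof}

\subsection{Special pairs}

Let $\rk(y)$ be the rank of the stabilizer of the closed orbit over $y$. By the slice theorem, all stabilizers over a Zariski neighborhood of $y$ are conjugate into that stabilizer. So for a special pair $(S,c)$, the set
\[
c^\circ=\{u\in c\mid\rk\pi(u)=\dim S\}
\]
is Zariski open and nonempty in the smooth connected variety $c$. In particular it is connected and dense.

\begin{Lemma}
For $u\in c^\circ$, the orbit $Gu$ is closed and $S$ is a maximal torus of $G_u$.
\end{Lemma}

\begin{proof}
All stabilizers in the affine fiber $\pi^{-1}(\pi(u))$ have rank at most $\dim S$. This gives the second claim. Suppose that $Z_G(S)u$ is not closed. By the Hilbert--Mumford criterion, some cocharacter of $Z_G(S)$ takes $u$ to a limit outside that orbit. This cocharacter does not lie in $S$, so the limit is fixed by a torus larger than $S$, a contradiction. Hence $Z_G(S)u$ is closed. By Luna's criterion \cite{Lu2}, which says that for a reductive subgroup $S\subset G_u$ the orbit $Gu$ in an affine variety is closed if and only if $Z_G(S)u$ is, the orbit $Gu$ is closed.
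\end{proof}

After conjugation we may assume $S\subset T$. Then $S=(T_u)^0$ for $u\in c^\circ$. Since $T$ has finitely many stabilizers on $X$, there are finitely many conjugacy classes of special pairs.

\subsection{Classical description}

Let $H$ be connected reductive with maximal torus $S$, and let $\bN'$ be a representation of $H$. Let $\CC(\fs)[Y(S)]=\bigoplus_\mu\CC(\fs)r^\mu$ be the group algebra. Define
\[
j\colon\CC[\cM_C(H,\bN')]\to\CC(\fs)[Y(S)]
\]
as follows. First pull back to the zero arc, which gives a class in $H_*^S(\Gr_H)$. Then write this class, over $\CC(\fs)$, as a combination of the classes $r^\mu$ of the fixed points $z^\mu$.

By \cite[Lemmas~5.11, 5.13, 5.17 and Cor.~5.21]{BFN}, $j$ is an injective algebra homomorphism. It is the identity on $\CC[\fs]^{W(H)}$, and it identifies the function field of $\cM_C(H,\bN')$ with $\CC(\fs\times S^\vee)^{W(H)}$.

\begin{Proposition}\label{prop:phi}
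Let $(S,c)$ be special.

\textup{(1)} The homomorphism $\phi_c=j\circ\res_u\colon\cA\to\CC(\fs)[Y(S)]$ does not depend on $u\in c^\circ$. Its image is $W_c$-invariant.

\textup{(2)} For each $\mu\in Y(S)$ there is a nonzero $e_\mu\in\CC[\fs]$ with the following property. For every $f\in\CC[\fs]$ there is $a\in\cA$ such that
\[
\phi_c(a)=\sum_{\gamma\in W_c}\gamma(fe_\mu r^\mu),
\]
and $\phi_{c'}(a)=0$ whenever no conjugate of $(S,c)$ is $\le(S',c')$. The polynomial $e_0$ is $W_c$-invariant, and for $\mu=0$ we can take $a\in\cB$.
\end{Proposition}

\begin{proof}
(1) Let $u\in c^\circ$. Since $Gu$ is closed, a loop $g^{-1}u$ that is an arc in $X$ is an arc in $Gu$, so it lies in $G_\cO u$. Hence the fiber of $\cR$ over $u$ is $\Gr_{G_u^0}$ as a set. Its $S$-fixed points are the $z^\mu$ with $\mu\in Y(S)$.

Pull $a\in\cA_\La$ back to the constant arcs in $c^\circ$, equivariantly for $S$. We get a Borel--Moore class on $\cR_\La\cap(\Gr\times c^\circ)$. The $S$-fixed locus of this space is a finite union of copies $\{z^\mu\}\times c^\circ$. By the localization theorem, over $\CC(\fs)$ our class is the sum of the push-forwards of classes $a_\mu\in H^*(c^\circ)\otimes\CC(\fs)$.

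Push-forward commutes with pull-back to $u$. So Proposition~\ref{prop:germ}(3) gives $j(\res_ua)=\sum_\mu a_\mu|_u\,r^\mu$. This is independent of $u$ because $c^\circ$ is connected. If $n\in N_G(S)$ preserves $c$, the pull-back of $a$ to $nu$ is the $n$-translate of its pull-back to $u$. This proves the invariance.

(2) Assume $S\subset T$. Put $Z_{\mu,c}=\{x\in Z_\mu\mid x(0)\in c\}$. By Lemma~\ref{lem:strata} it is a smooth closed $T$-stable subscheme of finite codimension in $X_\cO$. Let $e_\mu$ be the $S$-equivariant Euler class of its normal space at a point $u\in c$. It does not depend on $u$. It is nonzero, because $Z_{\mu,c}$ contains $c_\cO$, whose tangent space is the whole $S$-fixed part of $T_uX_\cO$. For $\mu=0$ it is the Euler class of the normal space of $c$ in $X$, hence $W_c$-invariant.

Extend $f$ to $\tilde f\in\CC[\ft]$ and consider the $T$-equivariant class
\[
a=\sum_{w\in W}w\bigl(\tilde f\cdot[\{z^\mu\}\times Z_{\mu,c}]\bigr).
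\]
It is $W$-invariant, so it is an element of $\cA$. It lies in $\cB$ if $\mu=0$.

Let $(S',c')$ be special, with $S'\subset T$, and let $u'\in c'^\circ$. The $w$th summand pulls back to zero at $u'$ unless $u'\in wc$. In that case $u'$ is fixed by the torus generated by $wS$ and $S'$. So $wS\subset S'$, and then $c'\subset wc$. This proves the vanishing.

For $(S',c')=(S,c)$, only the $w$ that stabilize $(S,c)$ contribute. If such a $w$ induces $\gamma\in W_c$, it contributes $\gamma(fe_\mu r^\mu)$. Every $\gamma$ arises, and equally often. Indeed, an element of $N_G(S)$ can be made to normalize $T$ by multiplying it by an element of $Z_G(S)$, and this connected group preserves $c$. Rescaling $a$ finishes the proof.
\end{proof}

Let $K_c=\CC(\fs)^{W_c}$. Part (2) with $\mu=0$ gives $e_0\CC[\fs]^{W_c}\subset\phi_c(\cB)\subset\CC[\fs]^{W_c}$. Also $\CC[\fs]e_\mu$ spans $\CC(\fs)$ over $K_c$. Hence
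\begin{equation}\label{eq:generic}
K_c=\operatorname{Frac}\phi_c(\cB),\qquad K_c\cdot\phi_c(\cA)=\CC(\fs)[Y(S)]^{W_c}.
\end{equation}

\subsection{Irreducible components}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
Let $\fp_c=\ker\phi_c$. It equals $\fp_{\pi(u)}$ for all $u\in c^\circ$. Put $\cM_c=\Spec\cA/\fp_c$. This is an irreducible closed Poisson subvariety of dimension $2\dim S$, and it depends only on the conjugacy class of $(S,c)$.

(1) If $(S,c)\le(S',c')$, a point of $c'^\circ$ is a limit of points of $c^\circ$. So $\fp_{c'}\subset\fp_c$ by Proposition~\ref{prop:nil}(1). If no conjugate of $(S,c)$ is $\le(S',c')$, then Proposition~\ref{prop:phi}(2) with $\mu=0$ and $f=1$ gives an element of $\fp_{c'}\setminus\fp_c$.

Every $\fp_y$ is one of the finitely many $\fp_c$. By Proposition~\ref{prop:nil}(2), the $\cM_c$ cover $\cM_C(X/G)$. So the irreducible components are the maximal ones among them.

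(2) By \eqref{eq:generic}, the function field of $\cM_c$ is $\CC(\fs\times S^\vee)^{W_c}$. Let $x\in c^\circ$. The ring $\CC[\cM_C(G_x^0,\bN_x)]$ is normal \cite[Prop.~6.12]{BFN}, and it is finite over $\phi_c(\cA)$ by Proposition~\ref{prop:germ}(4). So it is the integral closure of $\phi_c(\cA)$ in $\CC(\fs\times S^\vee)^{W(G_x^0)}$. Note that $W(G_x^0)\subset W_c$.

Now take $x$ in the open subset of $c^\circ$ where $\dim G_x$ is minimal. The Lie algebras of the stabilizers form an $S$-equivariant vector bundle on this connected set. So the set of roots of $G_x^0$ does not depend on $x$, and it is therefore $W_c$-stable. A reflection in the finite group $W_c$ is determined by its fixed hyperplane. Hence $W_c$ permutes the root reflections, and $W(G_x^0)$ is normal in $W_c$.

The field extension above is thus Galois with group $\Gamma$. This group acts on the integral closure, and the invariants form the normalization of $\phi_c(\cA)$. A Poisson bracket extends uniquely to a finite field extension, so $\Gamma$ preserves the bracket.

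Finally, $\cM_C(G_x^0,\bN_x)$ has symplectic singularities by \cite[Th.~1.1]{Bel}. The quotient of a variety with symplectic singularities by a finite group preserving the form again has symplectic singularities \cite[Prop.~2.4]{Bea}.
\end{proof}

\section{Integrality and normality}\label{sec:normal}

\subsection{From $\cB$ to $\gr\cA$}

\begin{Lemma}\label{lem:Bla}
If $\cB$ is reduced, or normal, then so is every $\cB_\la$.
\end{Lemma}

\begin{proof}
We may assume $\la\ne0$. Let $W_\la$ be the Weyl group of $L_\la$, and regard $\la$ as a point of $\ft/W_\la=\Spec H^*_{L_\la}(\pt)$. By the localization theorem, the restriction
\[
\cB\otimes_{\CC[\ft]^W}\CC[\ft]^{W_\la}=H^*_{L_\la}(X)\to\cB_\la
\]
is an isomorphism after localizing at this point. The map $\ft/W_\la\to\ft/W$ is \'etale there. So the localization of $\cB_\la$ at $\la$ is reduced, or normal.

The subgroup $\la(\CC^\times)$ is central in $L_\la$ and acts trivially on $X^\la$. Hence $\cB_\la=H^*_{L_\la/\la(\CC^\times)}(X^\la)[v]$, where $v\in H^2_{L_\la}(\pt)$ takes the value $1$ on $\la$. The automorphism $v\mapsto v+1$ covers translation by $\la$ on $\ft/W_\la$. So the localization of $\cB_\la$ at $0$ is also reduced, or normal.

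The nilradical of $\cB_\la$ is a finite graded $\CC[\ft]^{W_\la}$-module. When it is zero, so is the cokernel of the map from $\cB_\la$ to its normalization a finite graded module. Such a module vanishes if its localization at $0$ does.
\end{proof}

Choose a representative $(S_c,c)$ of each conjugacy class of maximal special pairs, and a general point $x_c\in c$. Put
\[
\res=(\res_{x_c})_c\colon\cA\to\prod_c\cA(X_{x_c}/G).
\]

\begin{Lemma}\label{lem:strict}
If $\cB$ is reduced, then $\gr\res$ is injective. Consequently $\res$ is injective, and $a\in\cA_\La$ whenever $\res a$ lies in the $\La$th step of the filtration.
\end{Lemma}

\begin{proof}
Let $b\in\cB_\la$ lie in the kernel. For a closed orbit $Gx$, the image of $b$ in $\cB_\la(X_x)$ vanishes if and only if $b$ restricts to zero in $H^*_S(\{u\})$ for every $u\in Gx\cap X^\la$ and every maximal torus $S$ of $G_u$ containing $\la$.

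Take such $Gx$, $u$ and $S$, and let $c$ be the component of $X^S$ through $u$. The special pair $(S,c)$ lies below a maximal one $(S',c')$. Then $S'\subset L_\la$ and $c'\subset c\subset X^\la$. Moreover $c'^\circ$ contains a conjugate $u'$ of one of the chosen points. By assumption $b$ vanishes in $H^*_{S'}(\{u'\})$, hence in $H^*_S(\{u'\})$. Since $c$ is connected, it vanishes in $H^*_S(\{u\})$.

So $b$ has zero image in every $\cB_\la(X_x)$. As in Proposition~\ref{prop:germ}(1), this means that $b$ vanishes locally on $Q(\CC)$. The argument of Proposition~\ref{prop:nil}(2), with cup product in place of convolution, shows that $b$ is nilpotent. By Lemma~\ref{lem:Bla}, $b=0$. The other assertions follow from Proposition~\ref{prop:perfect} by induction on the filtration.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:normal}}

If $\cA$ is reduced or a domain, then so is its subalgebra $\cB$. If $\cB$ is reduced, Lemma~\ref{lem:strict} embeds $\cA$ in a product of domains, so $\cA$ is reduced.

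Suppose that $\cB$ is a domain. If there were two classes of maximal special pairs, Proposition~\ref{prop:phi}(2) would give two nonzero elements of $\cB$ whose product lies in every minimal prime of $\cA$. This is impossible. So the product in Lemma~\ref{lem:strict} has one factor, and $\cA$ is a domain.

Suppose that $\cB$ is normal. It is a domain because $X$ is connected. Let $(S,c)$ be the maximal special pair and $x=x_c$. The normalization $\bar\cA$ of $\cA$ lies in $\cA(X_x/G)$. Let $\bar a\in\bar\cA$ lie in the $\La$th step of the filtration. We show $\bar a\in\cA$ by induction on $|\La|$.

Let $\la$ be maximal in $\La$, and let $\beta[\cR_\la]$ be the image of $\bar a$ in $\gr_\la$, with $\beta\in\cB_\la(X_x)$. By \eqref{eq:generic} there is a nonzero $f\in\cB$ with $f\bar a\in\cA$. By Lemma~\ref{lem:strict} we have $f\bar a\in\cA_\La$, so $f\beta$ lies in the subring $\cB_\la\subset\cB_\la(X_x)$.

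On each factor of $\cB_\la(X_x)$, the element $f$ acts by the nonzero polynomial $\phi_c(f)$. So it is not a zero divisor, and $\beta$ lies in the total ring of fractions of $\cB_\la$. It is integral over $\cB_\la$, since $\cB_\la(X_x)$ is finite over $H^*_G(\pt)$. By Lemma~\ref{lem:Bla}, $\beta\in\cB_\la$. Subtract from $\bar a$ a lift of $\beta[\cR_\la]$ to $\cA_\La$, and apply the induction hypothesis. Hence $\cA$ is normal.

Conversely, suppose that $\cA$ is normal. Then it is the product of the normalizations of the rings $\phi_c(\cA)$, over the maximal pairs. So it contains $\prod_c\CC[\fs_c]^{W_c}$. The image of this subring under $\res$ lies in the step $\La=\{0\}$. By Lemma~\ref{lem:strict} the subring is contained in $\cB$. It also contains $\cB$. Hence $\cB=\prod_c\CC[\fs_c]^{W_c}$ is normal.

The last assertion of the theorem now follows from Theorem~\ref{thm:comp}(2).\qed

\subsection{Examples}

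\begin{Example}
Let $G=\CC^\times$ act on $X=\{pq=w(w-1)\}\subset\CC^3$ with weights $1,-1,0$ on $p,q,w$. There are two fixed points, each with slice weights $\pm1$, and
\[
\cB=\{(f_0,f_1)\in\CC[v]^2\mid f_0(0)=f_1(0)\}.
\]
The map $\gr_\la\res$ is bijective for $\la\ne0$. So $\cM_C(X/G)$ consists of two copies of $\CC^2/\pm1$ glued at their singular points.
\end{Example}

\begin{Example}
Let $G\ne1$ act on $X=G^h$, $h\ge1$, by simultaneous conjugation. Then $\cB$ has odd classes, so $\cA$ is not reduced. The only maximal special pair is $(T,T^h)$ up to conjugacy, and $W_c=W$. At $x=1$ we have $G_x=G$ and $\bN_x=\mathfrak g^{\oplus h}$. The first paragraph of the proof of Theorem~\ref{thm:comp}(2) shows that the reduced Coulomb branch is irreducible with normalization $\cM_C(G,\mathfrak g^{\oplus h})$.
\end{Example}

\appendix

\section{The hypotheses on the target}\label{sec:sharp}

\subsection{Properness of the convolution}

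\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(1)}]
One direction is Lemma~\ref{lem:closed}. Suppose that $\sou$ is ind-proper. The valuative criterion, applied to the fibers of $\cR$ over the points $z^{-\la}$, gives the following property.
\begin{quote}
(V) Let $V$ be a discrete valuation ring with fraction field $F$, let $\la\in Y$, and let $x\in X(V[[z]])$. If $z^\la x$ extends over $F[[z]]$, then it extends over $V[[z]]$.
\end{quote}

The stack $[X/G]$ has affine diagonal. By \cite[Th.~A]{AHH}, it has a separated good moduli space if and only if it is $\Theta$-reductive and S-complete. Such a moduli space is a good quotient of $X$. The two conditions say that for every $V$, with uniformizer $\varpi$, morphisms to $[X/G]$ extend over the closed points of
\[
[\Spec V[z]\,/\,\mathbb G_m]\qquad\text{and}\qquad[\Spec\bigl(V[z,w]/(zw-\varpi)\bigr)/\,\mathbb G_m].
\]
Extensions are unique, and their existence can be tested after enlarging $V$. So let $V=k[[\varpi]]$ with $k$ algebraically closed. We use the fact that a map to $X$ from a punctured regular surface extends over the puncture if it extends on the completed local ring. An extension of an equivariant map is equivariant, as $X$ is separated.

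In the first case, a morphism from the complement of the closed point is given by $x\in X(V)$ and a cocharacter of $G_F$ under which $x_F$ has a limit. The cocharacter matters only up to conjugation by its parabolic subgroup. By the Iwasawa decomposition we may translate $x$ by $G(V)$ and assume that the cocharacter is some $\la\in Y$. The morphism is then $z^\la x$. It extends over $V[[z]]$ by (V), applied to the constant arc $x$.

In the second case, the morphism is given by $x_1,x_2\in X(V)$ and $g\in G(F)$ with $x_2=gx_1$. By the Cartan decomposition we may assume $g=\varpi^\la$. The morphism is then $z^\la x_1(zw)$ on $z\ne0$ and $w^{-\la}x_2(zw)$ on $w\ne0$. Apply (V) to the valuation ring $k[[w]]$ and the arc $x_1(zw)$. The second formula extends $z^\la x_1(zw)$ over $k((w))[[z]]$. So it extends over $k[[z,w]]$, which is the completed local ring at the origin.
\end{proof}

\subsection{A singular target}

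\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(2)}]
We noted in \S\ref{sec:def} that the associative algebra $\cA$ is defined without smoothness. Let $G=\CC^\times$ act by scaling on $X=\{x_1x_2=0\}\subset\CC^2$. Then $\cA=\bigoplus_{\la\in\mathbb Z}\cA^\la$ is graded by $\la$ and by a nonnegative cohomological degree. For $\la>0$ we have $Z_\la=\{x\equiv0\bmod z^\la\}$ and
\[
\cA^\la=\varinjlim_nH^*_G(X_n,X_n\setminus Z_\la).
\]
The jet scheme $X_n$ is connected. For $n\ge2\la$, the complement of $Z_\la$ is the disjoint union of the two nonempty open sets $\{x_i\not\equiv0\bmod z^\la\}$, $i=1,2$. This decomposition is compatible with changing $n$. Hence for every $\la>0$ the space $\cA^\la$ is zero in degree $0$ and nonzero in degree $1$.

Suppose that $\cA$ had finitely many bihomogeneous generators. A monomial of degree $1$ in them contains at most one generator with $\la>0$. So $\la$ would be bounded above on the degree $1$ part of $\cA$, a contradiction.
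\end{proof}

\end{document}
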